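\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\calH}{\mathcal H}
\newcommand{\ua}{\underline{a}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}

\title{A short proof of the equidistribution of periodic tori\\ in the space of Weyl chambers}
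\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a compact, irreducible, locally symmetric manifold of non-compact type.
Dang and Li showed that the periodic tori of its space of Weyl chambers, counted by their regular periods, equidistribute at an exponential rate, and they derived a prime geodesic theorem.
We give a short proof of both results from exponential mixing, the inverse function theorem and one Jacobian.
It also provides an estimate that is uniform over all bounded convex regions of the Weyl chamber.
\end{abstract}

\section{Introduction}

Fix a connected real linear semisimple Lie group $G$ with no compact factor, and a Cartan decomposition $G=K\exp(\fa^+)K$.
Here $\fa^+$ is a closed Weyl chamber, with interior $\fa^{++}$, of a Cartan subspace $\fa$. We set $A:=\exp\fa$ and $M:=Z_K(A)$.
The Killing form gives $\fa$ a norm and a Lebesgue measure $\mathrm dY$.
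We write $\Pi$ for the set of simple roots and $2\rho$ for the sum of the positive roots, with multiplicities.

Let $\Gamma$ be an irreducible cocompact lattice of $G$ with no torsion.
The group $A$ acts on the right on the \emph{space of Weyl chambers} $\Gamma\backslash G/M$, a compact manifold, and preserves its Haar probability measure $m_\Gamma$.
This note is about the compact orbits of this action.

\subsection{Earlier works}

\paragraph{Rank one}
In this case the compact orbits are the closed geodesics.
Huber \cite{huber} counted them on hyperbolic surfaces, and their equidistribution is due to Margulis \cite{margulis} and Bowen \cite{bowen}.
Margulis combined mixing with a closing lemma in flow boxes; an effective form of his argument is given by Margulis--Mohammadi--Oh \cite{MMO}.
Roblin \cite{roblin} took another route, through the equidistribution of orbit points towards the boundary.

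\paragraph{Higher rank}
Spatzier \cite{spatzier} found the exponential growth rate of the total volume of periodic tori, and Knieper \cite{knieper} proved an equidistribution theorem towards a measure of maximal entropy.
Deitmar \cite{deitmar} obtained the main term of the count in parallelotopes from the trace formula.
Bowen-type formulas for Anosov actions, in cones that avoid the walls, were proved by Guedes Bonthonneau--Guillarmou--Weich \cite{GGW} and Humbert \cite{humbert}.
Balls and exponential error terms were treated by Dang and Li \cite{DL}, who carried Roblin's method over to higher rank.

\subsection{Main results}

\begin{defin}[Periodic tori]
Let $F$ be an $A$-orbit in $\Gamma\backslash G/M$.
Its \emph{periods} are the $Y\in\fa$ such that $e^Y$ acts trivially on $F$. They form a discrete subgroup $\Lambda(F)$, and $\mathrm dY$ induces a measure $L_F$ on $F\simeq\fa/\Lambda(F)$, of total mass $\vol_\fa(F)$.
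We denote by $C(A)$ the set of \emph{periodic tori}, i.e.\ of orbits for which this mass is finite.
For a bounded set $S\subset\fa^{++}$, we put
\[ \calM_S:=\sum_{F\in C(A)}|\Lambda(F)\cap S|\;L_F . \]
\end{defin}

Two families of regions are considered in \cite{DL}.
The first consists of the balls $B_T:=B_\fa(0,T)\cap\fa^{++}$.
They are compared with the sets $D_T:=K\exp(B_\fa(0,T))K$, measured by the Haar measure $\vol$ that projects to the Riemannian volume of $G/K$.
The second consists of the dilates of a \emph{parallelotope}
\[ \calP=\{Y\in\fa \mid s_\beta\le\beta(Y)\le t_\beta \text{ for all }\beta\in\Pi\},\qquad 0\le s_\beta<t_\beta , \]
for which we set $\delta_\calP:=\max_\calP 2\rho$.

\paragraph{Counting}

\begin{theorem}[{Dang--Li \cite[Theorem 1.2]{DL}}]\label{thm-count}
There are $C_G,C_G'>0$ depending only on $G$, a rate $u>0$, and a rate $u_\calP>0$ for each parallelotope $\calP$, such that for every $T>0$,
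\begin{align*}
\sum_{F\in C(A)}|\Lambda(F)\cap B_T|\,\vol_\fa(F)&=\vol(D_T)\big(C_G+O(e^{-uT})\big),\\
\sum_{F\in C(A)}|\Lambda(F)\cap T\calP\cap\fa^{++}|\,\vol_\fa(F)&=e^{\delta_\calP T}\big(C_G'+O(e^{-u_\calP T})\big).
\end{align*}
\end{theorem}

This is the case $f=1$ of the next statement.

\paragraph{Equidistribution}
Fix a Riemannian metric on $\Gamma\backslash G/M$, and let $|f|_{Lip}$ be the larger of $\sup|f|$ and the Lipschitz constant of $f$.

\begin{theorem}[{Dang--Li \cite[Theorem 1.3]{DL}}]\label{thm-equid}
With the constants of Theorem \ref{thm-count}, every Lipschitz function $f$ on $\Gamma\backslash G/M$ satisfies, for every $T>0$,
\begin{align}
\frac1{\vol(D_T)}\int f\dd\calM_{B_T}&=C_G\int f\dd m_\Gamma+O(e^{-uT}|f|_{Lip}),\label{eq-ball}\\
e^{-\delta_\calP T}\int f\dd\calM_{T\calP\cap\fa^{++}}&=C_G'\int f\dd m_\Gamma+O(e^{-u_\calP T}|f|_{Lip}).\label{eq-paral}
\end{align}
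\end{theorem}

We deduce both formulas from a single estimate. It involves the function $\tau:=\min_{\beta\in\Pi}\beta$ on $\fa$, which on $\fa^+$ is comparable to the distance to the walls.

\begin{theorem}\label{thm-convex}
There is $\kappa\in(0,\frac12]$ such that, for every bounded convex set $S\subset\fa^{++}$ and every Lipschitz function $f$ on $\Gamma\backslash G/M$,
\begin{equation}\label{eq-convex}
\bigg|\int f\dd\calM_S-\int f\dd m_\Gamma\int_Se^{2\rho(Y)}\dd Y\bigg|\ll|f|_{Lip}\int_{S+B_\fa(0,1)}e^{2\rho(Y)-\kappa\tau(Y)}\dd Y .
\end{equation}
\end{theorem}

\begin{rem}
1. As in \cite{DL}, the rates depend on $\Gamma$ only through its spectral gap, here through the exponents in \eqref{eq-mixing}.
One can take $u_\calP=\kappa\min_\beta(t_\beta-s_\beta)$, and the implied constant in \eqref{eq-paral} does not depend on $\calP$.
So the edges of the parallelotope may grow at unrelated speeds, as they do in \cite{deitmar}.

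2. The three theorems remain true for reducible lattices. This is shown in the Appendix, which is not used elsewhere.

3. Dang and Li also apply Theorem \ref{thm-count} to bound the number of conjugacy classes of $\Gamma$. We do not revisit that application.
\end{rem}

\subsection{Overview of the proof}

A loxodromic element of $G$ has an axis, which is a point of $G/AM$, and a Jordan projection, which is a point of $\fa^{++}$.
Unfolding the tori gives an exact formula
\[ \int f\dd\calM_S=\sum_{\gamma\in\Gamma}\Phi(\gamma), \]
where $\Phi(g)$ is a Lipschitz function of the axis of $g$, times the indicator that its Jordan projection is in $S$.
We compare this sum directly with $\int_G\Phi$.
Mixing allows us to do so if $\Phi$ changes little under small left and right translations.
Both this stability and the value of $\int_G\Phi$ are governed by one linear map, namely $\Ad(b^{-1})-1$ on the sum of the root spaces, for $b=e^Ym\in AM$.
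Away from the walls its inverse is bounded, which gives the stability, and its determinant is close to $\pm e^{2\rho(Y)}$, which gives the main term.

\paragraph{Relation to earlier proofs}
Dang and Li also lift the tori to axes and integrate the test function along them.
They then count in Cartan coordinates, with a Lipschitz version of the angular equidistribution theorem of Gorodnik--Nevo \cite{GN}, and must convert the result to axes and Jordan projections.
This uses the dynamics on the Furstenberg boundary, Patterson--Sullivan densities, Hopf coordinates, and a partition of unity at an exponentially small scale.
Here there is no conversion to make, and none of these tools appears. We do not need the angular theorem or flow boxes either.
The only deep input is the spectral gap, on which \cite{DL} relies too.

Each step has a classical source.
The unfolding is Selberg's, and test functions written in conjugation coordinates are familiar from trace formulas such as the one used in \cite{deitmar}.
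Lemma \ref{lem-weyl} is a case of the Weyl integration formula.
Lemma \ref{lem-count} is the well-roundedness argument of Duke--Rudnick--Sarnak \cite{DRS} and Eskin--McMullen \cite{EM}.
Lemma \ref{lem-closing} is a closing lemma, close in content to those of \cite{MMO} and of Chow--Fromm \cite[Lemma 2.7]{CF}, and the idea of pairing such a lemma with mixing is Margulis'.
What we add is the way they are combined, and the substitution that reduces Lemma \ref{lem-closing} to a compact family of local diffeomorphisms.

\subsection*{Organization of the paper}
Section \ref{sec-background} states the facts we quote and computes the Jacobian.
Section \ref{sec-count} compares sums over $\Gamma$ with integrals, Section \ref{sec-closing} proves the stability, and Section \ref{sec-tori} unfolds the tori.
The theorems are proved in Section \ref{sec-equid}.

\paragraph{Notation.}
The constants in $\ll$ and $O(\cdot)$ depend only on $G$, $\Gamma$, the auxiliary choices fixed once and for all, and any subscript.
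All sets and functions are Borel, and test functions are real-valued.

\section{Background}\label{sec-background}

\begin{center}
\fbox{\begin{minipage}{.7\textwidth}
From here on $G$ has trivial centre, and $\mathrm dg$ is the Haar measure for which $\Gamma$ has covolume one.
\end{minipage}}
\end{center}

The first assumption costs nothing. The centre is a finite subgroup of $M$ which meets $\Gamma$ trivially, so dividing by it changes neither the hypotheses nor the conclusions.
For the structure theory we refer to \cite{knapp}.

Write $\fg=\fq\oplus\fl$, where $\fq$ is the sum of the root spaces $\fg_\alpha$ and $\fl$ is the Lie algebra of $AM$.
The Killing form and the Cartan involution define an $\Ad(K)$-invariant scalar product on $\fg$, for which the root spaces are orthogonal.
Let $d$ be the associated left-invariant distance on $G$, and $\calO_\eps$ the closed ball of radius $\eps$ about $e$.
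Then $\calO_\eps^{-1}=\calO_\eps$, $\calO_\eps\calO_{\eps'}\subset\calO_{\eps+\eps'}$ and $h\calO_\eps h^{-1}\subset\calO_{\|\Ad h\|\eps}$.

\paragraph{Cartan projection}
Define $\ua(g)\in\fa^+$ by $g\in Ke^{\ua(g)}K$.
One has $\|\ua(hgh')-\ua(g)\|\le\|\ua(h)\|+\|\ua(h')\|$, see \cite[Lemma 2.3]{kassel}. Hence, for $Q\subset G$ compact and $Y\in\fa^+$,
\begin{equation}\label{eq-cartan}
\ua(g)=Y+O_Q(1)\qquad\text{for all }g\in Qe^YQ .
\end{equation}
By \cite[Chapter I, Theorem 5.8]{helgason}, there is a constant $C_G>0$ such that for all $S\subset\fa^+$,
\begin{equation}\label{eq-volume}
C_G\vol(Ke^SK)=\int_Se^{2\rho(Y)}\prod_{\alpha>0}\big(1-e^{-2\alpha(Y)}\big)^{\dim\fg_\alpha}\dd Y .
\end{equation}

\paragraph{Exponential mixing}

\begin{fact}[{\cite[Theorem 3.4]{KM}}]\label{fact-decay}
Let $\pi$ be a unitary representation of $G$ in which no simple factor of $G$ has almost invariant vectors.
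There are $c>0$ and $\ell\in\mathbb N$ such that, for all smooth vectors $v,w$ and all $g\in G$,
\[ |\langle\pi(g)v,w\rangle|\ll_\pi e^{-c\|\ua(g)\|}\|v\|_\ell\|w\|_\ell , \]
where $\|\cdot\|_\ell$ is the Sobolev norm of order $\ell$.
\end{fact}

As $\Gamma$ is irreducible, the hypothesis holds for the orthogonal complement $L^2_0(\Gamma\backslash G)$ of the constants. This is the strong spectral gap, see \cite[Introduction]{KS}.
So there are $\kappa_0>0$ and $\ell\in\mathbb N$ such that, for all $\varphi\in C^\infty(\Gamma\backslash G)$ and $g\in G$,
\begin{equation}\label{eq-mixing}
\int_{\Gamma\backslash G}\varphi(x)\varphi(xg)\dd x=\Big(\int_{\Gamma\backslash G}\varphi(x)\dd x\Big)^2+O\big(e^{-\kappa_0\tau(\ua(g))}\|\varphi\|_{C^\ell}^2\big).
\end{equation}
The exponent in Theorem \ref{thm-convex} will be
\[ \kappa:=\min\Big\{\frac12,\ \frac{\kappa_0}{2\ell+2\dim G+1}\Big\}. \]

\paragraph{Jordan projection and axis}
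An element $g\in G$ is \emph{loxodromic} if $g=he^Ymh^{-1}$ with $h\in G$, $Y\in\fa^{++}$ and $m\in M$.
Then $he^Yh^{-1}$ is the hyperbolic part in the Jordan decomposition of $g$. It is conjugate to only one element of $\exp\fa^+$, and the centralizer of $e^Y$ is $AM$.
Therefore $g$ determines its \emph{Jordan projection} $\lambda(g):=Y$ and its \emph{axis} $hAM\in G/AM$.
We write $h_g$ for any representative of the axis.

Functions on quotients of $G$ are regarded as functions on $G$.
Given a bounded, compactly supported function $\psi$ on $G/AM$ and a bounded set $S\subset\fa^{++}$, we define
\[ \Phi_{\psi,S}(g):=\begin{cases}\psi(h_g)\,\one_S(\lambda(g))&\text{if $g$ is loxodromic,}\\0&\text{otherwise.}\end{cases} \]
This function is bounded and has compact support.

\paragraph{Haar measure on the loxodromic elements}
Give $AM$ the measure $\mathrm dY\mathrm dm$, where $\mathrm dm$ is the Haar probability measure of $M$. Let $\nu$ be the quotient of $\mathrm dg$ by this measure; it is an invariant measure on $G/AM$.

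\begin{lem}\label{lem-weyl}
There is a function $J=e^{2\rho}(1+O(e^{-\tau}))$ on $\fa^{++}$ such that, for all $\psi$ and $S$ as above,
\[ \int_G\Phi_{\psi,S}(g)\dd g=\int_{G/AM}\psi\dd\nu\int_SJ(Y)\dd Y . \]
\end{lem}

\begin{proof}
By linearity, we may assume that $\psi$ vanishes outside an open set $U$ over which $G\to G/AM$ has a smooth section $x\mapsto h(x)$.
The map $(x,b)\mapsto g=h(x)bh(x)^{-1}$ is a bijection from $U\times\exp(\fa^{++})M$ onto the set of loxodromic elements with axis in $U$.
Its differential is given by
\[ g^{-1}\mathrm dg=\Ad(h)\Big(\big(\Ad(b^{-1})-1\big)(h^{-1}\mathrm dh)+b^{-1}\mathrm db\Big). \]
Here $h^{-1}\mathrm dh$ modulo $\fl$ identifies $T_xU$ with $\fg/\fl\simeq\fq$, and $b^{-1}\mathrm db$ runs through $\fl$.
The bracket is thus block triangular, and $\det\Ad(h)=1$, so the Jacobian is $|\det(\Ad(b^{-1})-1)|_\fq|$.
For $b=e^Ym$, the eigenvalues of $\Ad(b^{-1})$ on $\fg_\alpha$ have modulus $e^{-\alpha(Y)}$, and $|\alpha(Y)|\ge\tau(Y)>0$.
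The Jacobian is therefore non-zero and equal to $e^{2\rho(Y)}(1+O(e^{-\tau(Y)}))$.
We change variables and let $J(Y)$ be its average over $m\in M$.
\end{proof}

\section{Counting lattice elements}\label{sec-count}

In this section $Q\subset G$ is compact and $Y\in\fa^+$.
The first lemma will serve near the walls, and the second away from them.

\begin{lem}\label{lem-trivial}
We have $|\Gamma\cap Qe^YQ|\ll_Qe^{2\rho(Y)}$.
\end{lem}

\begin{proof}
Fix $\eta>0$ such that the balls $\gamma\calO_\eta$, $\gamma\in\Gamma$, are disjoint.
By \eqref{eq-cartan}, those centred in $Qe^YQ$ lie in a set $\{g \mid \ua(g)=Y+O_Q(1)\}$. By \eqref{eq-volume}, this set has volume $O_Q(e^{2\rho(Y)})$.
\end{proof}

\begin{lem}\label{lem-count}
Set $\eps:=e^{-\kappa\tau(Y)}$. Let $\Phi$ and $E$ be bounded functions on $G$ that vanish outside $Qe^YQ$ and satisfy
\begin{equation}\label{eq-osc}
|\Phi(g')-\Phi(g)|\le E(g)\qquad\text{for all }g\in G\text{ and }g'\in\calO_\eps g\calO_\eps .
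\end{equation}
Then
\[ \bigg|\sum_{\gamma\in\Gamma}\Phi(\gamma)-\int_G\Phi\dd g\bigg|\ll_Q\int_G\big(\eps|\Phi|+E\big)\dd g . \]
\end{lem}

\begin{proof}
Take a smooth probability density $\theta$ supported in $\calO_\eps$, with $\|\theta\|_{C^\ell}\ll\eps^{-\ell-\dim G}$.
The function $\varphi(\Gamma g):=\sum_\gamma\theta(\gamma g)$ has integral one and satisfies the same bound. Put
\[ k(g):=\int_{\Gamma\backslash G}\varphi(x)\varphi(xg)\dd x=\sum_{\gamma\in\Gamma}\int_G\theta(v)\theta(\gamma^{-1}vg)\dd v . \]
The substitution $w=\gamma^{-1}vg$ gives
\[ \int_G\Phi k\dd g=\sum_{\gamma\in\Gamma}\iint\Phi(v^{-1}\gamma w)\,\theta(v)\theta(w)\dd v\dd w, \]
and the same for $E$.
Applying \eqref{eq-osc} to $g=v^{-1}\gamma w$ and $g'=\gamma$, we obtain
\[ \bigg|\sum_{\gamma\in\Gamma}\Phi(\gamma)-\int_G\Phi k\dd g\bigg|\le\int_GEk\dd g . \]
Finally, by \eqref{eq-cartan}, \eqref{eq-mixing} and the choice of $\kappa$, on $Qe^YQ$ we have
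$|k-1|\ll_Q\eps^{-2\ell-2\dim G}e^{-\kappa_0\tau(Y)}\le\eps$.
\end{proof}

\section{Perturbing a loxodromic element}\label{sec-closing}

The point of the next lemma is that its constants do not depend on $Y$.

\begin{lem}\label{lem-closing}
For every compact set $Q\subset G$, there are $C\ge1$ and $\eps_0\in(0,1/C]$ with the following property.
Let $g=he^Ymh^{-1}$ with $h\in Q$, $m\in M$ and $\tau(Y)\ge1$, and let $\eps\le\eps_0$.
Then every $g'\in\calO_\eps g\calO_\eps$ is loxodromic, it satisfies $\|\lambda(g')-Y\|\le C\eps$, and one can choose $h_{g'}\in\calO_{C\eps}h$.
\end{lem}

\begin{proof}
For an endomorphism $R$ of $\fq$ with $\|R\|\le2$, consider the map
\[ \Psi_R:\fq\oplus\fl\longrightarrow G,\qquad W+H\longmapsto e^{W+RW}\,e^{H}\,e^{-RW}. \]
It sends $0$ to $e$, and its differential at $0$ is the identity.
It depends smoothly on $R$, which ranges over a compact set. So the differential of $\log\circ\Psi_R$ stays within $1/2$ of the identity on a ball about $0$ that does not depend on $R$.
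By the inverse function theorem, every $w$ in a fixed neighbourhood of $e$ can be written $w=\Psi_R(W+H)$ with $\|W+H\|\le2\|\log w\|$.

Now set $b:=e^Ym$. On $\fg_\alpha$, the map $\Ad(b^{-1})$ is $e^{-\alpha(Y)}$ times an isometry, and $|e^{-\alpha(Y)}-1|\ge1/2$.
We may therefore take
\[ R:=\big((\Ad(b^{-1})-1)|_\fq\big)^{-1}. \]
For this choice $W+RW=\Ad(b^{-1})RW$, so that
\begin{equation}\label{eq-conj}
b\,\Psi_R(W+H)=e^{RW}\,(be^H)\,e^{-RW}.
\end{equation}

Let $g'=v_1gv_2$ with $v_1,v_2\in\calO_\eps$.
Then $g'=(v_1h)\,bw\,(v_1h)^{-1}$, where $w:=h^{-1}v_2v_1h$ is at distance $O_Q(\eps)$ from $e$.
If $\eps_0$ is small, then $w=\Psi_R(W+H)$ with $W,H=O_Q(\eps)$, and \eqref{eq-conj} gives
\[ g'=h'\,(be^H)\,h'^{-1},\qquad\text{where }h':=v_1he^{RW}=\big(v_1e^{\Ad(h)RW}\big)h . \]
The element $v_1e^{\Ad(h)RW}$ is at distance $O_Q(\eps)$ from $e$.
Moreover $be^H\in e^{Y'}M$ with $Y'=Y+O_Q(\eps)$, and $Y'\in\fa^{++}$ if $\eps_0$ is small.
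\end{proof}

\section{Axes and periodic tori}\label{sec-tori}

Fix a smooth, compactly supported function $\chi\ge0$ on $G/M$ with $\sum_{\gamma\in\Gamma}\chi\circ\gamma=1$.
To get one, take a bump function that is positive on a compact set meeting every $\Gamma$-orbit, and divide it by the sum of its translates.
Let $Q_0\subset G$ be the support of $\chi$, and $Q_1:=\calO_1Q_0$.
For a Lipschitz function $f$ on $\Gamma\backslash G/M$, set
\[ \psi_f(h):=\int_\fa(\chi f)(he^Z)\dd Z . \]
This is a function on $G/AM$ which vanishes outside $Q_0AM$, and
\begin{equation}\label{eq-mean}
\int_{G/AM}\psi_f\dd\nu=\int_G\chi f\dd g=\int f\dd m_\Gamma .
\end{equation}
Moreover, for all $h\in G$ and $v\in\calO_1$,
\begin{equation}\label{eq-lip}
|\psi_f(h)|\ll|f|_{Lip}\qquad\text{and}\qquad|\psi_f(vh)-\psi_f(h)|\ll d(e,v)\,|f|_{Lip}.
\end{equation}
Indeed, only the $Z$ with $he^Z\in Q_1$ contribute to $\psi_f(h)$ or $\psi_f(vh)$.
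Any two of them satisfy $e^{Z'-Z}\in Q_1^{-1}Q_1$, so they form a set of diameter $O(1)$.
It remains to note that $\chi f$ has Lipschitz norm $O(|f|_{Lip})$, and that $d(vx,x)\ll d(e,v)$ for $x\in Q_1$.

\begin{prop}\label{prop-unfold}
Let $S\subset\fa^{++}$ be bounded. Only finitely many pairs $(F,Y)$ satisfy $Y\in\Lambda(F)\cap S$, and for every Lipschitz function $f$,
\[ \int f\dd\calM_S=\sum_{\gamma\in\Gamma}\Phi_{\psi_f,S}(\gamma). \]
\end{prop}

\begin{proof}
We may assume $f\ge0$.
The $A$-orbits in $\Gamma\backslash G/M$ correspond to the $\Gamma$-orbits in $G/AM$.
Let $F$ be any $A$-orbit, let $x=hAM$ lie above it, and let $\Gamma_x=\Gamma\cap hAMh^{-1}$ be the stabilizer of $x$.
The homomorphism $\Gamma_x\to\fa$, $he^Ymh^{-1}\mapsto Y$, has image $\Lambda(F)$. Its kernel is finite, hence trivial because $\Gamma$ has no torsion.

We use the isomorphism $\Gamma_x\simeq\Lambda(F)$ twice. First, grouping $\Gamma$ into cosets of $\Gamma_x$ gives
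\[ \int f\dd L_F=\int_{\fa/\Lambda(F)}\sum_{\gamma\in\Gamma}(\chi f)(\gamma he^Z)\dd Z=\sum_{\gamma\in\Gamma/\Gamma_x}\psi_f(\gamma x), \]
which is the sum of $\psi_f$ over all the points above $F$.
Second, a vector $Y\in\fa^{++}$ is a period of $F$ if and only if some element of $\Gamma$ has axis $x$ and Jordan projection $Y$, and this element is then unique.
Summing over all $A$-orbits, compact or not, we get
\[ \sum_F\ \sum_{Y\in\Lambda(F)\cap S}\int f\dd L_F=\sum_{\gamma\in\Gamma}\Phi_{\psi_f,S}(\gamma). \]
The right side has finitely many non-zero terms, since $\Phi_{\psi_f,S}$ has compact support.
When $f=1$, each pair $(F,Y)$ accounts for at least one of them.
So there are finitely many pairs, and each $F$ that occurs has finite mass, i.e.\ belongs to $C(A)$.
\end{proof}

The last sentence reproves Selberg's lemma that an orbit with a period in $\fa^{++}$ is compact.

\section{Equidistribution of the tori}\label{sec-equid}

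\subsection{Local version}

\begin{prop}\label{prop-local}
Let $S\subset\fa^{++}$ be convex, of diameter at most $1$, and let $Y_0\in S$. If $|f|_{Lip}\le1$, then
\[ \bigg|\int f\dd\calM_S-\int f\dd m_\Gamma\int_Se^{2\rho(Y)}\dd Y\bigg|\ll e^{2\rho(Y_0)-\kappa\tau(Y_0)}. \]
\end{prop}

\begin{proof}
Set $\Phi:=\Phi_{\psi_f,S}$ and $\eps:=e^{-\kappa\tau(Y_0)}$. By Proposition \ref{prop-unfold}, $\int f\dd\calM_S=\sum_\gamma\Phi(\gamma)$.
We make three choices that do not depend on $S$, $Y_0$ or $f$.
Let $Q$ be a compact set containing $Q_1\exp(\overline{B_\fa(0,2)})M$ and $Q_1^{-1}$, so that $\Phi$ vanishes outside $Qe^{Y_0}Q$.
Let $C$ and $\eps_0$ be given by Lemma \ref{lem-closing} for the compact set $Q_0$.
Let $\tau_0$ be so large that $\tau(Y_0)\ge\tau_0$ implies both $\eps\le\eps_0$ and $\tau\ge1$ on $\overline{B_\fa(Y_0,2)}$.

\medskip\noindent\textbf{Near the walls.}
If $\tau(Y_0)<\tau_0$, then $\eps\gg1$.
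Both terms on the left side are $O(e^{2\rho(Y_0)})$, the first one by Lemma \ref{lem-trivial} and \eqref{eq-lip}. This proves the claim.

\medskip\noindent\textbf{Away from the walls.}
Assume $\tau(Y_0)\ge\tau_0$, and let $S'\subset\overline{B_\fa(Y_0,2)}$ be the set of points at distance at most $C\eps$ from $\partial S$.
Its Lebesgue measure is $O(\eps)$. This follows from the coarea formula, since the level sets in $S'$ of the signed distance to $\partial S$ bound convex sets of diameter at most $3$, and so have bounded area.

Let $\sigma$ be the indicator function of $Q_1AM$. We claim that \eqref{eq-osc} holds with
\[ E:=C'\big(\eps\,\Phi_{\sigma,S}+\Phi_{\sigma,S'}\big) \]
for some $C'=O(1)$.
Let $g'\in\calO_\eps g\calO_\eps$; this relation is symmetric in $g$ and $g'$.
If $\Phi$ vanishes at both points, there is nothing to prove.
Otherwise Lemma \ref{lem-closing} applies to one of them. Then both are loxodromic, and we can arrange that
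\[ h_g,h_{g'}\in Q_1,\qquad h_{g'}\in\calO_{C\eps}h_g,\qquad\|\lambda(g')-\lambda(g)\|\le C\eps . \]
By \eqref{eq-lip}, the values $\psi_f(h_g)$ and $\psi_f(h_{g'})$ are $O(1)$ and differ by $O(\eps)$.
Also $\one_S(\lambda(g'))=\one_S(\lambda(g))$ unless $\lambda(g)\in S'$. The claim follows.

The function $E$ vanishes outside $Qe^{Y_0}Q$, and Lemma \ref{lem-weyl} gives $\int_G(\eps|\Phi|+E)\dd g\ll\eps e^{2\rho(Y_0)}$.
By Lemma \ref{lem-count}, then Lemma \ref{lem-weyl} and \eqref{eq-mean},
\[ \sum_{\gamma\in\Gamma}\Phi(\gamma)=\int_G\Phi\dd g+O\big(\eps e^{2\rho(Y_0)}\big)=\int f\dd m_\Gamma\int_SJ(Y)\dd Y+O\big(\eps e^{2\rho(Y_0)}\big). \]
On $S$ we have $|J-e^{2\rho}|\ll e^{2\rho(Y_0)-\tau(Y_0)}\le\eps e^{2\rho(Y_0)}$, which ends the proof.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm-convex}]
Partition $\fa$ into congruent half-open cubes of diameter $1/2$, and apply Proposition \ref{prop-local} to the intersection of $S$ with each cube that meets it.
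Since $2\rho-\kappa\tau$ is Lipschitz, each error is at most a constant times $|f|_{Lip}$ times the integral of $e^{2\rho-\kappa\tau}$ over the whole cube.
These cubes are disjoint and contained in $S+B_\fa(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-count} and \ref{thm-equid}]
It remains to evaluate the two integrals over $\fa$ in \eqref{eq-convex}.

\medskip\noindent\textbf{Ball domain.}
On the closed unit ball, $2\rho$ attains its maximum $\delta_0$ at a single point $Y_*$, the unit vector dual to $\rho$.
It lies in $\fa^{++}$, because $\langle\rho,\beta\rangle>0$ for all $\beta\in\Pi$. Hence
\[ \delta_1:=\max_{\overline{B_1}}\,(2\rho-\kappa\tau)<\delta_0 . \]
Let $T\ge1$ and $r:=\dim\fa$.
The function $2\rho-\kappa\tau$ is Lipschitz and positively homogeneous, so for $S=B_T$ the last integral in \eqref{eq-convex} is $O(T^re^{\delta_1T})$.
The product in \eqref{eq-volume} is $1+O(e^{-\kappa\tau})$, so
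\[ \int_{B_T}e^{2\rho(Y)}\dd Y=C_G\vol(D_T)+O(T^re^{\delta_1T}). \]
That product also increases in the direction $Y_*$, and $B_T\supset B_1+(T-1)Y_*$. Therefore $\vol(D_T)\ge e^{\delta_0(T-1)}\vol(D_1)$.
Dividing \eqref{eq-convex} by $\vol(D_T)$, we obtain \eqref{eq-ball} with $u:=(\delta_0-\delta_1)/2$.

By the finiteness in Proposition \ref{prop-unfold}, $\calM_{B_T}=0$ for small $T$. So the left side of \eqref{eq-ball} is $O(|f|_{Lip})$ for $T\le1$, and \eqref{eq-ball} holds in this range too.

\medskip\noindent\textbf{Parallelotope domain.}
In the coordinates $y_\beta=\beta(Y)$, we have $\mathrm dY=j\prod_\beta\mathrm dy_\beta$ for some $j>0$, and $2\rho=\sum_\beta n_\beta y_\beta$ with integers $n_\beta\ge1$.
Thus $\delta_\calP=\sum_\beta n_\beta t_\beta$.
Set $C_G':=j/\prod_\beta n_\beta$ and $u_\calP:=\kappa\min_\beta(t_\beta-s_\beta)$. For all $T>0$,
\[ \int_{T\calP}e^{2\rho(Y)}\dd Y=C_G'\,e^{\delta_\calP T}\prod_{\beta\in\Pi}\big(1-e^{-n_\beta(t_\beta-s_\beta)T}\big)=e^{\delta_\calP T}\big(C_G'+O(e^{-u_\calP T})\big). \]
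For the error term, we use $e^{-\kappa\tau}\le\sum_\beta e^{-\kappa y_\beta}$ and integrate each $y_\beta$ from $-\infty$ to $t_\beta T+O(1)$. Since $n_\beta-\kappa\ge1/2$,
\[ \int_{T\calP+B_\fa(0,1)}e^{2\rho(Y)-\kappa\tau(Y)}\dd Y\ll e^{\delta_\calP T}\sum_{\beta\in\Pi}e^{-\kappa t_\beta T}\ll e^{(\delta_\calP-u_\calP)T}. \]
This proves \eqref{eq-paral}. Taking $f=1$ gives Theorem \ref{thm-count}.
\end{proof}

\section{Appendix: reducible lattices}

Irreducibility was used only for \eqref{eq-mixing}.
That estimate asks for decay only when $g$ is large in every simple factor, and this does not require the strong spectral gap (compare the discussion in \cite[Introduction]{KS}).

\begin{prop}
The estimate \eqref{eq-mixing} holds for every cocompact lattice $\Gamma$ of $G$.
\end{prop}

\begin{proof}
Let $G_1,\dots,G_n$ be the simple factors of $G$, and $\pi$ the representation on $\calH:=L^2_0(\Gamma\backslash G)$.
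On each $G_i$, choose a symmetric, continuous, compactly supported probability density $p_i$ with $p_i(e)>0$, and set $p:=p_1\otimes\dots\otimes p_n$.
The operator $\pi(p)$ is self-adjoint, and it is compact because $\Gamma\backslash G$ is compact.
If its norm $s$ were $1$, some unit vector $v$ would satisfy $\int\langle\pi(g)v,v\rangle p(g)\dd g=\pm1$.
Then $\langle\pi(g)v,v\rangle$ would be constant near $e$, and $v$ would be $G$-invariant, which is impossible in $\calH$. So $s<1$.

The space $\calH$ is a Hilbert sum of irreducible representations $\pi_1\otimes\dots\otimes\pi_n$, and each of them satisfies $\prod_i\|\pi_i(p_i)\|\le s$.
Grouping them, we get a $G$-invariant orthogonal decomposition $\calH=\bigoplus_i\calH_i$ with $\|\pi(p_i)|_{\calH_i}\|\le s^{1/n}<1$.
In particular, $G_i$ has no almost invariant vectors in $\calH_i$.

Let $g=(g_1,\dots,g_n)$, and let $\varphi_i$ be the projection of $\varphi$ to $\calH_i$.
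This projection and $\pi(g_i^{-1}g)$ commute with $G_i$, so the $G_i$-Sobolev norms of order $\ell$ of $\varphi_i$ and $\pi(g_i^{-1}g)\varphi_i$ are $O(\|\varphi\|_{C^\ell})$.
Fact \ref{fact-decay}, applied to $G_i$ and these two vectors, gives $|\langle\pi(g)\varphi_i,\varphi_i\rangle|\ll e^{-c\|\ua(g_i)\|}\|\varphi\|_{C^\ell}^2$.
Since $\|\ua(g_i)\|\gg\tau(\ua(g))$, summing over $i$ proves \eqref{eq-mixing}.
\end{proof}

\end{document}
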